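# Free energy landscapes from periodic manipulation without re-equilibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fluctuation relation is derived for a system that is driven periodically and is never allowed to return to equilibrium. It gives the free energy landscape of a collective coordinate in terms of steady-state averages over a finite window. The remainder is explicit and decays at twice the relaxation rate $\gamma$ of the driven system. The relation holds at any frequency and in the presence of hidden slow variables. The resulting histogram method recovers the landscape from $N$ cycles with an error of order $N^{-2\gamma/(4\gamma+\Lambda)}$, up to a logarithmic factor, where $\Lambda$ bounds the growth per cycle of the second moment of $e^{-\beta W}$. Plain truncation of the weights gives the smaller exponent $\gamma/(2\gamma+\Lambda)$. We then construct a model obeying detailed balance which shows that, for every $\gamma$ and $\Lambda$, no method of analysis can guarantee an exponent larger than ours.

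*Keywords:* Fluctuations (Theory), Energy landscapes (Theory), Stochastic processes (Theory)

## 1. Introduction

The work relations of Jarzynski and Crooks [1–3] make it possible to measure equilibrium properties of a molecule while it is pulled out of equilibrium. Hummer and Szabo [4] used them to reconstruct free energy landscapes, and Braun, Hanke and Seifert [5] proposed periodic loading as an efficient protocol for this purpose. Imparato and Peliti [6] formulated the method for a general collective coordinate $M$. They found that periodic loading fails for a model polymer, unless it is very slow or is interrupted to let the polymer refold. They attributed the failure to memory retained by the degrees of freedom other than $M$.

Later estimators exploit the time-reversed protocol [7–9], but they still require each repetition to start at equilibrium. Relations for arbitrary initial states exist [10], but they involve the microscopic initial distribution, which is not measured. A natural remedy is to exponentiate only the work of the last few cycles. Weights are truncated in this way in pure diffusion Monte Carlo [11], and the closest rigorous analysis is that of Hu and Wager [12] for partially observed decision processes. For a mixing time $1/\gamma$ and weights bounded by $e^{\Lambda}$ per step, they obtain from $N$ steps an error of order $N^{-\gamma/(2\gamma+\Lambda)}$. They also prove that this rate is optimal in their setting, where no time-reversal symmetry is available.

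The aim of this work is to determine how accurately the landscape can be obtained from uninterrupted periodic manipulation. We show that microscopic reversibility allows one to measure and subtract the leading truncation error. The error then decays, up to logarithms, as $N^{-\alpha}$ with

$$\alpha=\frac{2\gamma}{4\gamma+\Lambda},\tag{1}$$

and we prove that this exponent cannot be improved. The number of cycles needed for an accuracy $\epsilon$ drops from $\epsilon^{-2-\Lambda/\gamma}$ to $\epsilon^{-2-\Lambda/(2\gamma)}$.

Section 2 contains the derivation of the fluctuation relation. In section 3 we turn it into a histogram method and bound its error. Section 4 is devoted to the model which establishes optimality, and section 5 to a discussion of the results.

## 2. The basic identity for a periodic protocol

### 2.1. Setting

Consider a system with microscopic state $x$ and hamiltonian $\mathcal H_0(x)+U_{\mu(t)}(M(x))$, where $\mu(t)$ is periodic. We take the period as the unit of time and $k_{\rm B}T$ as the unit of energy. Only $M(t)$ is recorded. Since $U$ and $\mu$ are known, the record determines the work $W_s^t$ done between times $s$ and $t$. The dynamics of $x$ is Markovian, but that of $M$ need not be.

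We also use the reversed protocol $\tilde\mu(t)=\mu(-t)$, whose quantities carry a tilde. For a sinusoidal protocol with the time origin at a turning point one has $\tilde\mu=\mu$, and a single record serves both purposes.

Let $\pi$ be the canonical distribution at $\mu(0)$ and $Z$ its partition function. Let $\langle\cdot\rangle_{\rm eq}$ denote averages over trajectories started from $\pi$. The identity of refs. [4, 6] reads

$$e^{U_{\mu(t)}(M)}\big\langle\delta(M-M(t))\,e^{-W_0^t}\big\rangle_{\rm eq}=\frac{e^{-\mathcal F_0(M)}}{Z},\tag{2}$$

where $\mathcal F_0(M)$ is the unperturbed landscape. Choose times $t_j\in[0,1]$ and weights $p_j\ge0$ adding up to one. For a bin $B$ with characteristic function $\theta_B$, set

$$G_B=\sum_jp_j\,\theta_B(M(t_j))\,e^{U_{\mu(t_j)}(M(t_j))-W_0^{t_j}} .\tag{3}$$

Then $\langle G_B\rangle_{\rm eq}=e^{-\mathcal F_B}/Z$, where $e^{-\mathcal F_B}=\int_B{\rm d}M\,e^{-\mathcal F_0(M)}$. It is therefore enough to evaluate $\langle G\rangle_{\rm eq}$ for bounded functionals $G$ of the record of one cycle, up to a factor that does not depend on $G$.

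Let $\bar x$ be the state $x$ with reversed momenta, if there are any, and let $\mathcal H_0$ and $M$ be even under this reversal. We introduce a symmetric bilinear form, and an operator associated with each $G$:

$$(f,g)=\int\pi({\rm d}x)\,f(\bar x)g(x),\qquad (\hat Gg)(x)=\big\langle G\,g(x(1))\big\rangle_{x(0)=x}.$$

All norms refer to $L^2(\pi)$, so that $|(f,g)|\le\|f\|\|g\|$. Note that $\langle G\rangle_{\rm eq}=(1,\hat G1)$. On a cycle of the reversed protocol we define the conjugate functional

$$G^\dagger=e^{-W_0^1}\,G[M(1-\cdot)],$$

and we build its operator $\hat G^\dagger$ with the reversed dynamics.

We assume that the dynamics is microscopically reversible. Crooks' relation [2, 3] then states that, if both protocols start from $\pi$, a trajectory of one cycle with work $W$ is $e^{W}$ times as probable as its time reverse under $\tilde\mu$. Applied to the average of $f(\bar x(0))\,G\,g(x(1))$, it yields

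$$(f,\hat Gg)=(\hat G^\dagger f,g).\tag{4}$$

Let $P$, $K$ and $K_2$ be the operators associated with $1$, $e^{-W_0^1}$ and $e^{-2W_0^1}$. Two particular cases of eq. (4) are

$$(f,Pg)=(\tilde Kf,g),\qquad (f,Kg)=(\tilde Pf,g).\tag{5}$$

We make the following assumptions for both protocols, with constants $\gamma>0$, $\Lambda>0$ and $A\ge1$.

**(i)** There is a periodic steady state, in which the average of $g(x)$ at integer times is $(v,g)$. With $\Pi g=(v,g)1$ and $Q_n=P^n-\Pi$, one has $\|Q_n\|\le Ae^{-\gamma n}$ for all $n\ge0$.

**(ii)** $\|K_2^n\|\le Ae^{\Lambda n}$ for all $n\geq 0$.

**(iii)** The potential $U$ and the work over any part of a cycle are at most $A$ in modulus. The initial distribution has a density with respect to $\pi$ of norm at most $A$. The overlap $c=(\tilde v,v)$ of the two steady states is at least $1/A$.

Suppose that $U$ and the work are bounded, and that the one-period transition densities relative to $\pi$ lie between two positive constants. Then Doeblin's theorem shows that suitable constants exist, whatever the frequency. This covers finite Markov chains with positive transition probabilities, and smooth overdamped Langevin dynamics in a periodic box.

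In sections 2 and 3, $C$ denotes a constant depending only on $A$, $\gamma$, $\Lambda$ and $\sup|G|$. Assumption (i) with $n=0$ gives $\|v\|=\|\Pi\|\le1+A$. Hence $\|P^n\|\le C$ and, by eq. (5), $\|K^n\|\le C$. Since $|\hat Gg|\le\sup|G|\,P|g|$, we also have $\|\hat G\|\le C$. The same bounds hold for the reversed protocol and for $\hat G^\dagger$.

### 2.2. Truncated weights

Let us weight $G$, in the steady state, with the work of the $\ell$ preceding cycles. Equation (5) gives

$$a_\ell(G)\equiv\big\langle e^{-W_{-\ell}^0}\,G\big\rangle_{\rm ss}=(v,K^\ell\hat G1)=(\tilde P^\ell v,\hat G1)=c\,\langle G\rangle_{\rm eq}+b_\ell(G),\tag{6}$$

where, by eq. (4),

$$b_\ell(G)=(\tilde Q_\ell v,\hat G1)=(1,\hat G^\dagger\tilde Q_\ell v).\tag{7}$$

Thus $|b_\ell(G)|\le Ce^{-\gamma\ell}$, and in particular $|a_\ell(1)-c|\le Ce^{-\gamma\ell}$.

### 2.3. Cancellation of the leading error

The last expression in eq. (7) is a correlation across $\ell$ cycles of the reversed protocol. Those cycles carry no exponential weight, which makes the correlation cheap to measure. The difficulty is that it involves the unobserved function $v$ and an average over $\pi$.

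Both can be generated by further weights. From eq. (5) we have $(\tilde K^n1,g)=(1,P^ng)=(v,g)+(1,Q_ng)$, so that

$$\tilde K^n1=v+e_n,\qquad\|e_n\|\le Ae^{-\gamma n},\qquad e_0=1-v.\tag{8}$$

This is a form of the known representation of a driven distribution by reversed work averages [3, 13]. We therefore consider the following covariance, taken in the steady state of the reversed protocol:

$$\mathcal C_\ell(m,n)={\rm Cov}\Big(e^{-W_{-m}^0}\,G^\dagger,\ e^{-W_{\ell+1}^{\ell+1+n}}\Big).\tag{9}$$

By the Markov property and eq. (5),

$$\mathcal C_\ell(m,n)=(\tilde v,\tilde K^m\hat G^\dagger\tilde Q_\ell\tilde K^n1)=\big(c+Q_m\tilde v,\ \hat G^\dagger\tilde Q_\ell(v+e_n)\big).\tag{10}$$

For $m=n=\ell$ this equals $c\,b_\ell(G)$ up to terms of order $e^{-2\gamma\ell}$. That choice would exponentiate the work of $2\ell$ cycles, and nothing would be gained. Instead we keep $m+n\le\ell$ and combine different pairs $(m,n)$, as in the combination technique for sparse grids [14]:

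$$S_\ell(G)=\sum_{n=1}^{\ell}\big[\mathcal C_\ell(\ell-n,n)-\mathcal C_\ell(\ell-n,n-1)\big].\tag{11}$$

When eq. (10) is inserted, the terms proportional to $c$ telescope. Since $\tilde Q_\ell1=0$, we have $\tilde Q_\ell e_0=-\tilde Q_\ell v$, and thus

$$S_\ell(G)=c\,b_\ell(G)+c\,(1,\hat G^\dagger\tilde Q_\ell e_\ell)+\sum_{n=1}^\ell\big(Q_{\ell-n}\tilde v,\ \hat G^\dagger\tilde Q_\ell(e_n-e_{n-1})\big).$$

Combining this with eq. (6), we arrive at the basic identity

$$\boxed{\ \mathcal A_\ell(G)\equiv a_\ell(1)\,a_\ell(G)-S_\ell(G)=c\,a_\ell(1)\,\langle G\rangle_{\rm eq}+R_\ell(G)\ }\tag{12}$$

with the exact remainder

$$R_\ell(G)=[a_\ell(1)-c]\,b_\ell(G)-c\,(1,\hat G^\dagger\tilde Q_\ell e_\ell)-\sum_{n=1}^\ell\big(Q_{\ell-n}\tilde v,\ \hat G^\dagger\tilde Q_\ell(e_n-e_{n-1})\big).$$

Each of the first two terms contains two factors of order $e^{-\gamma\ell}$. The $n$th term of the sum is at most $Ce^{-\gamma(\ell-n)}e^{-\gamma\ell}e^{-\gamma n}$. Therefore

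$$|R_\ell(G)|\le C\,\ell\,e^{-2\gamma\ell}\qquad(\ell\ge1).\tag{13}$$

The left-hand side of eq. (12) involves only measurable steady-state averages, and the factor $c\,a_\ell(1)$ does not depend on $G$. The cancellation is similar in spirit to the extrapolated estimator of quantum Monte Carlo [15]. Here it doubles the decay rate of the error at essentially no cost in exponential weights.

## 3. Histogram method with a finite memory

Suppose that each protocol has been recorded for $N$ cycles. Let $\mathcal A_\ell^*(G)$ be obtained from $\mathcal A_\ell(G)$ by replacing every steady-state average by a time average over all positions of a sliding window. Covariances are first written as the mean of the product minus the product of the means.

Each quantity $Y$ to be averaged depends on at most $L=2\ell+1$ consecutive cycles, and we regard it as a functional of exactly $L$ cycles. At most one of them carries $G$ or $G^\dagger$. At most $\ell$ others carry $e^{-W}$, in no more than two uninterrupted runs.

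We write the argument for the direct protocol; the reversed one is treated in the same way. The operator $\hat Y$ of the window is a product of a bounded number of factors of the form $P^j$, $K^j$ or $\hat G$, so $\|\hat Y\|\le C$. The operator associated with $Y^2$ has the same structure, with $K_2$ in place of $K$ and $G^2$ in place of $G$. By (ii) its norm is at most $Ce^{\Lambda\ell}$.

Let $X_t$ be the value of $Y-\langle Y\rangle_{\rm ss}$ on the window starting at the integer time $t$. Write averages over the initial distribution as $(v_0,\cdot)$, with $\|v_0\|\le A$. The bounds just obtained give

$$\langle X_t^2\rangle\le Ce^{\Lambda\ell}.$$

The operator $\hat X=\hat Y-\langle Y\rangle_{\rm ss}P^L$ satisfies $\Pi\hat X1=0$. For two windows separated by $j\ge0$ cycles we thus have

$$|\langle X_tX_{t+L+j}\rangle|=\big|(v_0,P^t\hat XQ_j\hat X1)\big|\le Ce^{-\gamma j}.$$

Each window overlaps fewer than $2L$ others, and for such pairs we use the Cauchy–Schwarz inequality. For $N\ge2L$, the time average $\overline Y$ therefore obeys

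$$\big\langle(\overline Y-\langle Y\rangle_{\rm ss})^2\big\rangle\le C\,\frac{\ell\,e^{\Lambda\ell}}{N}.\tag{14}$$

The quantity $\mathcal A^*_\ell(G)$ is a sum of $O(\ell)$ terms. Each term is a time average or a product of two time averages, and all the steady-state means are bounded by $C$. If also $\ell e^{\Lambda\ell}\le N$, eqs. (12)–(14) and the Cauchy–Schwarz inequality give

$$\Big\langle\big|\mathcal A^*_\ell(G)-c\,a_\ell(1)\langle G\rangle_{\rm eq}\big|\Big\rangle\le C\Big(\ell\,e^{-2\gamma\ell}+\ell^{3/2}e^{\Lambda\ell/2}N^{-1/2}\Big).\tag{15}$$

No independence between the two records has been used. The two exponential factors are balanced by the choice

$$\ell=\Big\lceil\frac{\ln N}{4\gamma+\Lambda}\Big\rceil,\tag{16}$$

for which the right-hand side of eq. (15) is at most $C(\ln N)^{3/2}N^{-\alpha}$.

Take now two bins whose values of $\langle G_B\rangle_{\rm eq}$ are at least $1/A$. We estimate $\Delta\mathcal F=\mathcal F_B-\mathcal F_{B'}$ by

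$$\Delta\mathcal F^*=-\ln\frac{\mathcal A^*_\ell(G_B)}{\mathcal A^*_\ell(G_{B'})},\tag{17}$$

setting it to zero if the ratio is not positive. For large $N$ we have $c\,a_\ell(1)\ge1/(2A^2)$, and this factor cancels in the ratio. Markov's inequality then gives our first result. *For every $s\ge1$ and all sufficiently large $N$, uniformly over the systems obeying* (i)–(iii),

$$\boxed{\ {\rm Prob}\Big[\,|\Delta\mathcal F^*-\Delta\mathcal F|>s\,(\ln N)^{3/2}N^{-\alpha}\Big]\le\frac Cs .\ }\tag{18}$$

If $\gamma$ and $\Lambda$ are unknown, eq. (15) shows that the method still converges for any choice with $\ell\to\infty$ and $\ell/\ln N\to0$.

If one uses $a_\ell(G)$ alone, the same argument balances $e^{-\gamma\ell}$ against $e^{\Lambda\ell/2}N^{-1/2}$. It then gives only the exponent $\gamma/(2\gamma+\Lambda)$, which is that of ref. [12].

## 4. Limit of accuracy for a model with hidden states

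One may wonder whether further corrections could improve the exponent again. We exclude this by the two-point method [16]: we construct two systems with different landscapes and almost identical records. As in ref. [12], the difference is hidden behind a long and rare sequence of events. The additional difficulty here is to respect detailed balance.

Throughout this section $\gamma,\Lambda>0$ are arbitrary. Constants, including those implied by $O(\cdot)$, may depend on all parameters of the model except the length $D$ introduced below.

### 4.1. The model

The coordinate takes the values $M=\pm1$ and is coupled to a field, $U=-h(t)M$. Set $h=\Lambda/4$ and $y=e^{-2h}$. In each cycle the field is switched from $0$ to $-h$, then to $+h$, and back to $0$. The system makes one Markov step at each of the two nonzero values, and the reversed protocol visits them in the opposite order.

We call a step at field $\varepsilon h$ a step of sign $\varepsilon$. The *letter* of a step is $\varepsilon M$, with $M$ read after the step. The record consists of the initial value of $M$ and the sequence of letters.

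With $m(x)=e^{-\mathcal H_0(x)}$, the transition probabilities are

$$P_\varepsilon(x,x')=\frac{J_\varepsilon(x,x')}{m(x)e^{\varepsilon hM(x)}},$$

where $J_\varepsilon$ is a symmetric nonnegative matrix with row sums $m(x)e^{\varepsilon hM(x)}$. Each step then satisfies detailed balance. This is the discrete-time dynamics of ref. [2], for which eq. (4) holds.

The states are arranged in *tracks*. A track is a finite row of states $i$ with alternating signs $\varepsilon_i$, letters $s_i=\pm1$ and $M(i)=\varepsilon_is_i$. It is further specified by numbers $\lambda_i,\rho_i\ge0$ and a damping factor $0<r\le1$. Define

$$\omega_i=re^{h(s_i-1)},\qquad\bar\omega_i=re^{-h(s_i+1)},$$

$$\phi_i=\rho_i+\omega_{i+1}\phi_{i+1},\qquad\psi_i=\lambda_i+\bar\omega_{i-1}\psi_{i-1},\qquad m(i)=re^{-h}\phi_i\psi_i,\tag{19}$$

where terms falling outside the track are omitted.

The bond between $i$ and $i+1$ is active in steps of sign $\varepsilon_{i+1}$ and has weight $\bar\omega_i\psi_i\,\omega_{i+1}\phi_{i+1}$. Each state also has the gate weights

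$$g_{\varepsilon_i}(i)=\lambda_i\omega_i\phi_i,\qquad g_{-\varepsilon_i}(i)=\rho_i\bar\omega_i\psi_i .$$

By eq. (19), the weights of the gate and of the active bond at $i$ add up to $\omega_i\phi_i\psi_i=m(i)e^{hs_i}$ for the sign $\varepsilon_i$. For the opposite sign they add up to $\bar\omega_i\phi_i\psi_i=m(i)e^{-hs_i}$. These are the required row sums.

There will be two kinds of tracks, *background* tracks and *probes*, and their gates lead to two hubs. On the background we set $g^{(1)}=g^{(2)}=g/2$, and on the probes $g^{(1)}=g$, $g^{(2)}=0$. We then take

$$J_\varepsilon(x,x')=(\text{weight of the active bond }xx')+\sum_{a=1,2}\frac{g^{(a)}_\varepsilon(x)\,g^{(a)}_\varepsilon(x')}{\Gamma^{(a)}_\varepsilon},\qquad\Gamma_\varepsilon^{(a)}=\sum_xg_\varepsilon^{(a)}(x).\tag{20}$$

In each step the system either crosses the active bond, or goes to a hub and at once re-enters a track.

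After entering at $i$ in a step of sign $\varepsilon_i$, the system moves to the right. From a state $j$ it continues with probability $\omega_{j+1}\phi_{j+1}/\phi_j$ and leaves with probability $\rho_j/\phi_j$. After entering in a step of the other sign, it moves to the left in the same way, with $\bar\omega,\psi,\lambda$ in place of $\omega,\phi,\rho$. We define the weight of a passage as the gate weight at the entrance times these probabilities. The products telescope, and the two passages over a segment $[i,j]$ have the following words and weights:

$$s_i\cdots s_j:\ \ \lambda_i\rho_j\prod_{n=i}^j\omega_n,\qquad\qquad(-s_j)\cdots(-s_i):\ \ \lambda_i\rho_j\prod_{n=i}^j\bar\omega_n.\tag{21}$$

**The background.** We need a background that makes long regular runs and yet relaxes faster than $e^{-\gamma n}$. Fix an integer $k\ge2$ and consider

$$\Phi(z)=\exp\sum_{j=1}^{k-1}\frac{z^j}{j}=\sum_{n\ge0}f_nz^n ,$$

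which is the classical generating function of permutations without long cycles. All the $f_n$ are positive. The equation $(1-z)\Phi'=(1-z^{k-1})\Phi$ gives $f_{n-1}-f_n=f_{n-k}/n\ge0$, with $f_n=0$ for $n<0$.

Since $\Phi$ is entire and has no zeros, we can choose $n_*>k$ such that $\Phi_*(z)=\sum_{n<n_*}f_nz^n$ has no zeros in $|z|\le e^{\gamma/2}$. Put $\nu_n=f_{n-1}-f_n$ for $1\le n<n_*$, and $\nu_{n_*}=f_{n_*-1}$. This is a probability distribution, and

$$\nu_k=\frac1k,\qquad1-\sum_n\nu_nz^n=(1-z)\Phi_*(z).\tag{22}$$

For each $n$ with $\nu_n>0$, the background contains two tracks of length $n$, one for each value of $\varepsilon_1$. They have $r=1$, $s_i=+1$, $\lambda_1=\nu_n/(1+y^n)$ and $\rho_n=1$. All other $\lambda_i$ and $\rho_i$ vanish.

By eq. (21), for either sign of the first step the word $(+)^n$ has weight $\nu_n/(1+y^n)$, and the word $(-)^n$ has weight $\nu_ny^n/(1+y^n)$. Thus the background gate weights add up to one, and the duration of a passage has the distribution $\nu_n$. The background is symmetric under $M\to-M$.

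**The probes.** Fix a damping factor $r<e^{-\gamma/2}$ and let $D$ be a large multiple of $k$. For $1\le i\le2D$ set $\varepsilon_i=(-1)^i$, $\rho_i=1$ and $\lambda_i=\kappa\equiv D^{-2}$. Let $s_i=-1$ for $i\le D$ and $s_i=+1$ for $i>D$. We define two systems, each consisting of the background and two separate probes:

- system $\mathsf a$ has the probes $[1,2D]$ and $[2,2D-1]$;
- system $\mathsf b$ has the probes $[1,2D-1]$ and $[2,2D]$.

Every segment other than $[1,2D]$ is contained in the same number of probes in the two systems. The segment $[1,2D]$ occurs once in $\mathsf a$ and never in $\mathsf b$. Both systems start at equilibrium.

### 4.2. Relaxation of the model

We now check (i)–(iii) with a constant $A$ independent of $D$. The argument is the same for the two protocols and the two systems.

Consider first the background alone, with one-period matrix $P^0=P^0_-P^0_+$. Suppose that $P^0\chi=z^{-2}\chi$ with $\chi\ne0$. Number the steps by $t$, and set $\chi_{2j}=z^{2j}\chi$ and $\chi_{2j-1}=P_+^0\chi_{2j}$. Then $\chi_t(x_t)$ is a martingale.

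Let $\xi_t$ be the mean of $\chi_t$ over the state entered from a hub at step $t$. Conditioning on the duration of the passage, we find

$$\xi_t=\sum_n\nu_n\,\xi_{t+n},\qquad\xi_{t+2}=z^2\xi_t .$$

The second equation makes $\xi_t$ a linear combination of $z^t$ and $(-z)^t$. The motion between hubs is deterministic, so every value of $\chi$ equals some $\xi_t$, and the combination is nonzero. The first equation then requires $z$ or $-z$ to be a root of the polynomial in eq. (22).

Hence either $|z|>e^{\gamma/2}$, or $z^2=1$ and $\chi$ is constant. The stochastic matrix $P^0$ therefore has a simple eigenvalue $1$, and all its other eigenvalues have modulus less than $e^{-\gamma}$. Every state can be reached from a hub at either phase, so both steady states are strictly positive. Their overlap $c^0$ is thus positive.

We now restore the probes. On them, $\phi_i$ and $\psi_i/\kappa$ lie between $1$ and $(1-r)^{-1}$. Their total weight $\sum m(i)$ is therefore $O(\kappa D)=O(1/D)$, and $\Gamma^{(1)}_\varepsilon=\frac12+O(1/D)$. Write

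$$P_\varepsilon=(P_\varepsilon^0\oplus V_\varepsilon)+E_\varepsilon,$$

where $V_\varepsilon$ describes the moves along the bonds of the probes and $E_\varepsilon$ is the change in the term $a=1$ of eq. (20). That term has rank one, and $g_\varepsilon\le e^hm$. The part of $g_\varepsilon/m$ supported on the probes thus has norm $O(D^{-1/2})$, and consequently $\|E_\varepsilon\|=O(D^{-1/2})$.

A product of $n$ alternating factors $V_\pm$ has at most one nonzero entry in each row and column. That entry is at most $r^n/(1-r)$. Since $m$ varies on the probes by at most a factor $(1-r)^{-2}$, the product has norm at most $r^n(1-r)^{-2}$.

As $r^2<e^{-\gamma}$, the resolvent of $P^0\oplus V_-V_+$ is bounded on the circle $|\zeta|=e^{-\gamma}$, uniformly in $D$. For large $D$, a Neumann series gives a uniform bound for every matrix on the segment joining this one to $P=P_-P_+$. No eigenvalue crosses the circle along the segment. Thus $P$ has exactly one eigenvalue outside the circle, namely $1$, and

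$$Q_n=\frac1{2\pi i}\oint_{|\zeta|=e^{-\gamma}}\zeta^n(\zeta-P)^{-1}\,{\rm d}\zeta .$$

This proves (i). The case $n=0$ also shows that $\Pi$ differs from the projector of the background by $O(D^{-1/2})$ in norm. Hence $c\to c^0>0$, and (iii) follows.

Finally, the work per cycle is at most $4h=\Lambda$ in modulus. Therefore $K_2^n\le e^{\Lambda n}K^n$ entry by entry, which proves (ii).

### 4.3. The two landscapes

Let $m_\pm$ be the total weight of the states with $M=\pm1$, so that $\Delta\mathcal F=-\ln(m_+/m_-)$. By the symmetry of the background, $m_+$ and $m_-$ tend to the same positive limit in both systems as $D\to\infty$.

Expanding the recursions (19), the weight of a state of a probe becomes a sum over the segments that contain it:

$$m(i)=\kappa re^{-h}\sum_{j\le i\le j'}\ \prod_{n=j}^{i-1}\bar\omega_n\prod_{n=i+1}^{j'}\omega_n .$$

In the difference between $\mathsf a$ and $\mathsf b$, only the segment $[1,2D]$ survives. For $0\le d<D$, it contributes $\kappa r^{2D}e^{-h}y^d$ to each of the states $i=D-d$ and $i=D+1+d$. Both of these states have $M=(-1)^{D+1+d}$.

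Thus $m_\pm$ differ between the two systems by $O(\kappa r^{2D})$, while $m_+-m_-$ differs, in modulus, by

$$2\kappa r^{2D}e^{-h}\sum_{d=0}^{D-1}(-y)^d\ \ge\ 2\kappa r^{2D}e^{-h}(1-y).$$

Expanding the logarithm, we find for large $D$

$$|\Delta\mathcal F^{\mathsf a}-\Delta\mathcal F^{\mathsf b}|\ge C^{-1}D^{-2}r^{2D}.\tag{23}$$

### 4.4. The two records

Let us also reveal to the observer the times of the visits to hub 1. This can only make the systems easier to distinguish. Given the past, the word $w$ between two successive visits has a distribution $q_\varepsilon(w)$ that depends only on the sign of its first step.

The unnormalized weights of these words are the same in $\mathsf a$ and $\mathsf b$, except for the two passages over $[1,2D]$. By eq. (21), both passages start with a step of sign $-1$, produce the word $w_*=(-)^D(+)^D$, and have weight $\kappa r^{2D}y^D$. Since $\Gamma^{(1)}_-\ge\frac12$, it follows that

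$$q_+^{\mathsf a}=q_+^{\mathsf b},\qquad q_-^{\mathsf a}=(1-\eta)\,q_-^{\mathsf b}+\eta\,\delta_{w_*},\qquad\eta\le4\kappa r^{2D}y^D .$$

The background can produce $w_*$ as well. It does so with $D/k$ passages $(-)^k$ followed by $D/k$ passages $(+)^k$, connected through hub 2 and ending at hub 1. Each passage, together with the choice of the next hub, has probability at least $y^k/(4k)$ in the first group and $1/(4k)$ in the second. For large $D$, hub 1 leads to the background with probability at least $\frac12$. Hence

$$q_-^{\mathsf b}(w_*)\ge\tfrac12\,y^D(4k)^{-2D/k}.$$

The relative entropy of $q^{\mathsf a}_-$ with respect to $q^{\mathsf b}_-$ is bounded by the $\chi^2$ divergence, which is at most

$$\frac{\eta^2}{q_-^{\mathsf b}(w_*)}\le32\,\kappa^2e^{-\sigma D},\qquad\sigma=4|\ln r|+\frac\Lambda2-\frac2k\ln4k .$$

With probability $1-O(1/D)$ the initial state lies in the background. Conditionally on this event, the stretch of record before the first visit to hub 1 has the same distribution in both systems. After these stretches, two independent records of $N$ cycles are determined by at most $4N$ further words. By the chain rule for the relative entropy and Pinsker's inequality, the total variation distance between the data of $\mathsf a$ and of $\mathsf b$ is at most

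$$O(1/D)+8\kappa\sqrt{Ne^{-\sigma D}}.\tag{24}$$

Now fix any $\alpha'>\alpha$. As $r\to e^{-\gamma/2}$ and $k\to\infty$, we have

$$\frac{2|\ln r|}{\sigma}\ \longrightarrow\ \frac{\gamma}{2\gamma+\Lambda/2}=\alpha .$$

We can therefore choose $r$ and $k$ such that $\sigma>0$ and $2|\ln r|/\sigma<\alpha'$. Let $D$ be the smallest multiple of $k$ with $e^{\sigma D}\ge N$. As $N\to\infty$, the bound (24) tends to zero, while the difference (23) eventually exceeds $2N^{-\alpha'}$.

An estimate cannot then lie within $N^{-\alpha'}$ of both true values. Its failure probabilities for the two systems must add up to at least one minus the distance (24). This is our second result. *For every $\gamma,\Lambda>0$ and $\alpha'>\alpha$, there are a protocol and a constant $A$ such that*

$$\boxed{\ \liminf_{N\to\infty}\ \inf_{\Delta\mathcal F^*}\ \sup\ {\rm Prob}\Big[\,|\Delta\mathcal F^*-\Delta\mathcal F|>N^{-\alpha'}\Big]\ge\frac12 .\ }\tag{25}$$

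*Here the infimum runs over all estimators based on the two records, and the supremum over the systems obeying* (i)–(iii) *that start at equilibrium.*

## 5. Discussion

Equations (18) and (25) identify $\alpha=2\gamma/(4\gamma+\Lambda)$ as the optimal exponent for evaluating a landscape from uninterrupted periodic manipulation under assumptions (i)–(iii). Independent repetitions started at equilibrium need of order $\epsilon^{-2}$ cycles for an accuracy $\epsilon$. Truncated weights multiply this number by $\epsilon^{-\Lambda/\gamma}$, and the identity (12) reduces the extra factor to its square root. For $\Lambda=4\gamma$, for instance, one needs $\epsilon^{-4}$ cycles instead of $\epsilon^{-6}$, up to logarithms.

These results sharpen the conclusions of Imparato and Peliti [6] in two directions. First, the memory of the hidden variables does not make the landscape inaccessible. Under our assumptions, a fast periodic protocol determines it to any accuracy, provided that the work is accumulated over a window of logarithmic length. Second, their recommendation to let the system relax between pulls has a precise justification. Since $\alpha<\frac12$, no treatment of uninterrupted records can guarantee the convergence rate of equilibrated repetitions.

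The doubling of $\gamma$ has a simple interpretation in the model of section 4. Time reversal allows a rare stretch of trajectory to be replaced by its frequent reverse. The word $w_*$ is its own reverse, and consists of a rare half followed by a frequent half. Only one half determines how rarely it occurs, whereas the hidden memory must survive both halves. The gain stops at a factor of two because time reversal is of no help for such words.

Our results concern exponents, and the constants in eq. (18) can be large. We have not tested the method numerically. Nor have we verified (i)–(iii) for the inertial polymer of ref. [6], whose elongation is unbounded. The lower bound is a worst-case statement: it uses a discrete-time dynamics, with a number of hidden states growing like $\ln N$. Whether a more restricted class, such as overdamped diffusions in a fixed dimension, admits a larger exponent remains open.
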